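\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\oU}{\overline U}
\newcommand{\ov}{\overline v}
\newcommand{\ou}{\overline u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rr}{\mathsf r}
\newcommand{\dd}{\mathsf d}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\re}{\operatorname{Re}}

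\title[Composite waves of arbitrary amplitude]{Time-asymptotic stability of composite waves of arbitrary amplitude for the one-dimensional Navier--Stokes--Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the composition of a rarefaction wave and a viscous-dispersive shock for the barotropic Navier--Stokes--Korteweg system, with no restriction on the strength of either wave. We prove that it satisfies a global stability estimate in $H^2\times H^1$, up to a shift, if and only if the shock is spectrally stable, and that it then attracts small perturbations. If the capillarity and the viscosity are related by $\kappa=k\mu^2v^3$ with $0\le k\le 1/4$, we show that every shock is spectrally stable. Hence all such composite waves are stable, in particular for the Navier--Stokes equations. The constant $1/4$ is optimal: for every larger $k$ there are unstable shocks with power-law viscosity.
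\end{abstract}

\maketitle

\section{Introduction}

In Korteweg's theory of capillarity, as developed by Dunn and Serrin \cite{DS}, the stress of a fluid depends on the derivatives of its density. For a one-dimensional barotropic flow in Lagrangian mass coordinates, this gives the Navier--Stokes--Korteweg (NSK) system
\begin{equation}\label{NSK}
v_t-u_x=0,\qquad u_t+p(v)_x=\big(b(v)u_x-\cC[v]\big)_x,\qquad t>0,\ x\in\R,
\end{equation}
for the specific volume and the velocity $U=(v,u)$, where $p(v)=v^{-\gamma}$, $\gamma>1$, and
\[
b(v)=\frac{\mu(v)}v,\qquad K(v)=\frac{\kappa(v)}{v^5},\qquad \cC[v]=K(v)v_{xx}+\frac12K'(v)v_x^2 .
\]
The viscosity $\mu$ is smooth and positive. The capillarity $\kappa$ is smooth, and is either positive or identically zero. In the latter case \eqref{NSK} is the Navier--Stokes (NS) system. The initial data $U_0$ tend to constant states $U_\pm$ as $x\to\pm\infty$.

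Let $c(v)=\sqrt{-p'(v)}$. We assume that the Riemann problem for the Euler equations with data $U_\pm$ is solved by a 1-rarefaction followed by a 2-shock. This means that there is a state $U_m$ with
\begin{equation}\label{states}
\begin{aligned}
&0<v_-\le v_m<v_+,\qquad u_-=u_m+\int_{v_m}^{v_-}c(s)\,ds,\\
&u_m=u_++\sigma(v_+-v_m),\qquad \sigma=\sqrt{\frac{p(v_m)-p(v_+)}{v_+-v_m}}.
\end{aligned}
\end{equation}
With $c_\pm=c(v_\pm)$ and $c_m=c(v_m)$ we have $c_+<\sigma<c_m$. The wave strengths are $\delta_R=c_--c_m$ and $\delta_S=v_+-v_m$. We denote by $U^r(x/t)$ the rarefaction fan from $U_-$ to $U_m$. The viscous-dispersive shock is the traveling wave $U^S(x-\sigma t)$ of \eqref{NSK} from $U_m$ to $U_+$. Its profile $U^S(\xi)$ satisfies $u^S=u_m-\sigma(v^S-v_m)$ and
\begin{equation}\label{profile}
\cC[v^S]+\sigma b(v^S)v^S_\xi=g(v^S),\qquad g(v):=p(v_m)-p(v)-\sigma^2(v-v_m).
\end{equation}

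\subsection{Related works}
For the NS system, the stability theory of shocks and of rarefactions goes back to Matsumura and Nishihara \cite{MN85,MN86,MN92}. The composition of the two waves was treated much later by Kang, Vasseur and Wang \cite{KVW}, for weak waves, by the method of $a$-contraction with shifts \cite{KV}. For the NSK system, rarefactions were studied in \cite{C} and weak shocks in \cite{CHZ,HKKL}. Our starting point is the theorem of Han and Kim \cite{HK}, which gives the stability of the composite wave when $\delta_R+\delta_S$ is small.

Strong rarefactions have since been allowed in composite waves for heat-conducting fluids, without capillarity in \cite{HKLO} and with capillarity in \cite{HK2}. Large perturbations of a single shock are treated in \cite{ZZ} for the NS system, and in \cite{EKK} for certain power laws with $\kappa=k\mu^2v^3$ and $k\le9/100$. In all of these results the shock is weak.

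For a single strong viscous shock, spectral stability implies nonlinear stability under localized perturbations \cite{KK,ZH,MZ}. Strong NS shocks are stable under zero-mass perturbations by the work of Vasseur--Yao \cite{VY} and He--Huang \cite{HH}. These arguments use integrability or anti-derivatives of the perturbation, and they do not cover a composition with a rarefaction. With capillarity, profiles of any amplitude exist \cite{FLP}, but spectral stability beyond small amplitude is described as an open problem in \cite{FPZ}. For constant $K$, Humpherys \cite{Hum} excluded real unstable eigenvalues of monotone profiles. Unstable oscillatory profiles were found numerically for a generalized KdV--Burgers equation in \cite{PSW}.

\subsection{Main theorems}
We ask whether the smallness of the wave strengths can be removed from the theorem of \cite{HK}. In the frame of the shock, the linearization of \eqref{NSK} at $U^S$ is $W_t=\cL W$, where $W=(\phi,\psi)$ and
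\begin{equation}\label{L}
\begin{aligned}
&\cL W=(\cF W)_\xi,\qquad \cF W=\big(\sigma\phi+\psi,\ \sigma\psi+A\phi+b\psi_\xi-\sigma b_\xi\phi\big),\\
&A\phi=-(K\phi_\xi)_\xi+(c^2+a)\phi,\qquad a=-K'v^S_{\xi\xi}-\tfrac12K''(v^S_\xi)^2 .
\end{aligned}
\end{equation}
Here the coefficients are evaluated at $v^S$, and $\cF U^S_\xi=0$. We call $U^S$ \emph{spectrally stable} if $\cL$ has no eigenfunction in $H^\infty=\bigcap_jH^j$ with eigenvalue in
\[
\Omega:=\{\lambda\in\mathbb C:\ \re\lambda\ge0,\ \lambda\ne0\}.
\]
For $\ell\ge1$, let $U^R$ be the smooth rarefaction \eqref{UR}, whose transition at $t=0$ takes place in $[-2\ell,-\ell]$. Given a shift $X(t)$ with $X(0)=0$, put
\[
\oU(t,x)=U^R(t,x)+U^S(x-\sigma t-X(t))-U_m,\qquad \cH=H^2(\R)\times H^1(\R).
\]

\begin{theorem}\label{thm:main}
For any states satisfying \eqref{states}, the following are equivalent.
\begin{enumerate}
\item[(a)] The shock $U^S$ is spectrally stable.
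\item[(b)] There are $\e_0,C_0>0$ with the following property. If $\ell\ge1$ and $U_0$ satisfy
\begin{equation}\label{E0}
E_0:=\|U_0-\oU(0,\cdot)\|_{\cH}+(\delta_R/\ell)^{1/4}\le\e_0,
\end{equation}
then \eqref{NSK} has a unique global strong solution, and there is a $C^1$ shift $X$ such that $U-\oU\in C([0,\infty);\cH)$ and
\begin{equation}\label{stab}
\sup_{t\ge0}\|U-\oU\|_{\cH}^2+\int_0^\infty\big(\|(U-\oU)_x\|_{H^1}^2+|\dot X|^2\big)\,dt\le C_0^2E_0^2 .
\end{equation}
\end{enumerate}
Under \textup{(a)}, $\e_0$ and $X$ can be chosen so that, as $t\to\infty$, we also have $\dot X(t)\to0$ and
\begin{equation}\label{limit}
\big\|U(t,\cdot)-U^r(\cdot/t)-U^S(\cdot-\sigma t-X(t))+U_m\big\|_{W^{1,\infty}\times L^\infty}\to0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:stable}
The shock is spectrally stable in each of the following cases.
\begin{enumerate}
\item[(i)] $\kappa=k\mu^2v^3$ with $0\le k\le1/4$. The viscosity and the shock strength are arbitrary.
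\item[(ii)] $K$ is constant and $v^S$ is monotone.
\item[(iii)] $\kappa=k\kappa_0$ with $\kappa_0$ smooth and positive and $0<k\le1$, the states $v_m,v_+$ lie in a compact interval $I\subset(0,\infty)$, and $k\delta_S\le\delta_0$, where $\delta_0>0$ depends only on $\gamma,\mu,\kappa_0,I$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unstable}
Fix $k>1/4$ and shock end states with $4k(\sigma^2-c_+^2)>\sigma^2$. Let $\mu=v^{-\alpha}$ and $\kappa=k\mu^2v^3$. If $\alpha$ is sufficiently large, then $\cL$ has a positive eigenvalue.
\end{theorem}

For fixed $v_+$ we have $\sigma\to\infty$ as $v_m\to0$, so the inequality in Theorem \ref{thm:unstable} holds for all sufficiently strong shocks. The three theorems therefore give a sharp threshold.

\begin{corollary}
Let $k\ge0$ and $\kappa=k\mu^2v^3$. Statement \textup{(b)} holds for all viscosities $\mu$ and all states \eqref{states} if and only if $k\le1/4$.
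\end{corollary}

\begin{remark}
(1) Case (i) contains the NS system with any viscosity law, and the quantum NS system $\mu=1/v$, $\kappa=kv$ with $k\le1/4$. To our knowledge, the stability of a composite wave with a strong shock is new even for the NS system. Case (iii) covers weak shocks for all coefficients, and any given shock when the capillarity is small enough.

(2) The hypothesis on the data in \cite{HK} forces $|U_+-U_-|$ to be small, by the Sobolev inequality, so it has to be replaced. Condition \eqref{E0} asks that a strong rarefaction be initially spread out, as in \cite{HK2}, and separated from the shock. The proof gives constants that are uniform for $v_-$ in compact subsets of $(0,v_m]$, so $\ell=1$ is allowed for weak rarefactions.

(3) Our constants depend on the shock. Unlike those of \cite{HK}, they are not claimed to be uniform as $\delta_S\to0$. We do not decide (a) for every pair $\mu,\kappa$; for constant $\mu$ and $\kappa>0$ we have only case (iii). When (a) fails, we show that the estimate \eqref{stab} fails, but we do not describe the eventual behavior of the solution.
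\end{remark}

We keep the dynamical shift of \cite{KVW,HK}, but we do not use a contraction property. For waves of any strength, energy estimates bound the whole perturbation by its space-time $L^2$-norm near the shock. We split this local norm in time frequency. Away from frequency zero it is controlled by the resolvent of $\cL$. Near frequency zero the perturbation is almost stationary, so the linearized Rankine--Hugoniot conditions determine it from the waves entering the shock. These incoming waves are bounded by a nonlinear estimate on Riemann invariants, which needs no $L^1$ information.

Section \ref{sec:pre} collects facts about the waves and about $\cL$. Section \ref{sec:apriori} derives Theorem \ref{thm:main} from an a priori estimate, which is proved in Sections \ref{sec:energy} and \ref{sec:local}. Theorems \ref{thm:stable} and \ref{thm:unstable} are proved in Section \ref{sec:spec}. The appendix contains the resolvent estimates.

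\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\R)$. We set
\[
\e_R=\delta_R/\ell,\qquad e(t)=\e_R(1+\e_Rt)^{-7/8},
\]
and assume $\e_R\le1$. Note that $\|e\|_{L^2(0,\infty)}\le C\e_R^{1/2}$ and $\|e\|_{L^{4/3}(0,\infty)}\le C\e_R^{1/4}$.

\subsection{Rarefaction wave and smooth approximation}
We use a variant of the construction in \cite{MN86,MN92}. Fix $0\le\varphi\in C_c^\infty(-2,-1)$ with $\int\varphi^{16}=1$. Let $w$ solve $w_t+ww_x=0$ with $w_0(x)=-c_m-\delta_R\int_{x/\ell}^\infty\varphi^{16}$, and define
\begin{equation}\label{UR}
c(v^R)=-w,\qquad u^R=u_m+\int_{v_m}^{v^R}c(s)\,ds .
\end{equation}
Then $U^R$ solves the Euler equations, and $v^R_t=u^R_x=c(v^R)v^R_x\ge0$.

\begin{lemma}\label{lem:R}
We have $U^R=U_m$ for $x\ge-\ell-c_mt$, and
\[
\|U^R_x\|_{L^1}\le C,\qquad \|U^R_x\|_{L^\infty}+\|(U^R_{xx},U^R_{xxx})\|_{L^1\cap L^\infty}\le Ce(t).
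\]
Moreover, $\|U^R(t,\cdot)-U^r(\cdot/t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Write $x=y+tw_0(y)$ and $m=1+tw_0'(y)$, where $w_0'=\e_R\varphi^{16}(y/\ell)$. Then
\[
w_x=\frac{w_0'}m,\qquad w_{xx}=\frac{w_0''}{m^3},\qquad w_{xxx}=\frac{w_0'''}{m^4}-\frac{3t(w_0'')^2}{m^5}.
\]
Since $\varphi^{16}/m\le C/(1+\e_Rt)$, we get $0\le w_x\le C\e_R/(1+\e_Rt)$ and
\[
|w_{xx}|+|w_{xxx}|\le C\e_R\ell^{-1}\varphi^{14}m^{-3}\le Ce(t)(\ell m)^{-1}\mathbf 1_{[-2\ell,-\ell]}(y).
\]
The bounds follow from $dx=m\,dy$ and the chain rule. Finally, $w$ lies between the translates of the centered fan by $-\ell$ and $-2\ell$, and all three functions have slope at most $1/t$.
\end{proof}

\subsection{Viscous-dispersive shock wave}
The next lemma is known (see \cite{FLP}), and we recall the short proof. The profile need not be monotone.

\begin{lemma}\label{lem:S}
The profile $U^S$ exists and is unique up to translation. It satisfies $v^S>v_m$, and there is $\eta>0$ such that, with $\rho(\xi)=\exp(-\eta|\xi|)$,
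\[
|U^S-U_m|\mathbf 1_{\xi<0}+|U^S-U_+|\mathbf 1_{\xi>0}+|\pa_\xi^jU^S|\le C_j\rho^2,\qquad j\ge1 .
\]
If $\cF W=0$ and $W_\xi\in H^1$, then $W$ is a multiple of $U^S_\xi$.
\end{lemma}
\begin{proof}
The function $g$ is strictly concave with simple zeros $v_m,v_+$. This settles existence if $\kappa\equiv0$. If $\kappa>0$, then $(v_m,0)$ is a saddle and $(v_+,0)$ is a sink for \eqref{profile}. The quantity $\frac12K(v^S_\xi)^2-\int_{v_m}^{v^S}g$ has derivative $-\sigma b(v_\xi^S)^2$. It is therefore negative on both unstable branches of the saddle, so neither branch returns to $v=v_m$. The branch in $v>v_m$ is bounded, since $\int_{v_m}^vg\to-\infty$ as $v\to\infty$. It tends to the sink by LaSalle's principle. The decay follows from the hyperbolicity of the rest points.

If $\cF W=0$, then $\psi=-\sigma\phi$ and $\phi$ solves the linearization of \eqref{profile}. If $\kappa\equiv0$ this equation has first order. If $\kappa>0$, then $(\phi,\phi_\xi)$ grows exponentially at the saddle end unless $\phi$ is a multiple of $v^S_\xi$.
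\end{proof}

\subsection{Composite wave}
From now on $\xi=x-\sigma t-X(t)$. With $\Sigma[U]=b(v)u_x-\cC[v]$, we have
\begin{equation}\label{bar}
\ov_t-\ou_x=-\dot Xv^S_\xi,\qquad \ou_t+p(\ov)_x=\Sigma[\oU]_x-\dot Xu^S_\xi+Q,
\end{equation}
where $Q=\big(p(\ov)-p(v^R)-p(v^S)-\Sigma[\oU]+\Sigma[U^S]\big)_x$. Put $\widetilde Q=|Q|$ if $\kappa>0$, and $\widetilde Q=|Q|+|Q_x|$ if $\kappa\equiv0$.

\begin{lemma}\label{lem:Q}
If $|\dot X|\le\sigma$, then $\|\widetilde Q\|_{L^1\cap L^\infty}\le Ce(t)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:R} bounds $\Sigma[U^R]_x$. The remainder $Q+\Sigma[U^R]_x$ is a smooth function of the third-order jets of $U^R-U_m$ and $U^S-U_m$, and it vanishes when either jet does. As $\xi\le x$, it is at most $C\delta_R\rho\mathbf 1_{\xi\le-\ell-c_mt}$. It remains to note that $\delta_R\exp(-\eta\ell-\eta c_mt)\le Ce(t)$. If $\kappa\equiv0$, the same argument applies to $Q_x$.
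\end{proof}

\subsection{Linearized operator}
Let $\cY=H^1\times L^2$. Let $\cD=H^3\times H^2$ if $\kappa>0$, and $\cD=H^2\times H^2$ if $\kappa\equiv0$. The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:lin}
Let $W\in\cD$, $\re\lambda\ge0$, $F=(\lambda-\cL)W$ and $\nu_S=\|v^S_\xi\|_{W^{1,\infty}}$. Then
\begin{equation}\label{lin}
\|W_\xi\|^2+\|\sqrt K\phi_{\xi\xi}\|^2\le C\nu_S\|\phi\|^2+C\|F\|_{\cY}(\|F\|_{\cY}+\|W\|).
\end{equation}
For $\kappa=k\kappa_0$, the constant is uniform in $k\in(0,1]$ and over profiles with bounded $\nu_S$ and values in a fixed compact set. Moreover, $|\lambda|^{1/2}\|W\|\le C\|F\|_{\cY}$ if $|\lambda|$ is large.
\end{lemma}

To account for the shift, define
\[
\Lambda(W)=-\|v^S_\xi\|^{-2}\int_\R v^S_\xi\phi\,d\xi,\qquad \cL_1W=\cL W+\Lambda(W)U^S_\xi .
\]

\begin{lemma}\label{lem:res}
If $U^S$ is spectrally stable, then $\lambda-\cL_1:\cD\to\cY$ is invertible for $\lambda\in\Omega$. There is an integer $n\ge1$ such that, for $\lambda\in\Omega$,
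\[
\|(\lambda-\cL_1)^{-1}F\|\le C(1+|\lambda|^{-n})\min\big\{\|F\|_{\cY},\ (1+|\lambda|)^{-3/4}\|F\|_{\cH}\big\}.
\]
\end{lemma}

\section{A priori estimate and proof of Theorem \ref{thm:main}}\label{sec:apriori}

\subsection{Local existence}
Let $\underline U$ be smooth, with $\underline U=U_\pm$ for $\pm x\ge1$. If $U_0-\underline U\in\cH$ and $\inf v_0>0$, then \eqref{NSK} has a unique solution with $\inf v>0$ and
\begin{equation}\label{class}
U-\underline U\in C([0,T];\cH)\cap L^2(0,T;\cD),
\end{equation}
where $T>0$ depends only on $\|U_0-\underline U\|_{\cH}$ and $\inf v_0$. This is what we call a strong solution. For $\kappa>0$ see \cite[Proposition 3.1]{HK}; continuity in time follows from $U_t\in L^2(0,T;\cY)$. For $\kappa\equiv0$ this is the classical $H^1$ theory (see \cite{S,KVW}). The extra derivative of $v$ is then propagated by the ordinary differential equation $y_t=-c^2(y+u)/b$ for $y=bv_x-u$.

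\subsection{Construction of shift}
Put $W=(\phi,\psi)=U-\oU$. Regarding $W(t)$ as a function of $\xi$, we define $X$ by
\begin{equation}\label{X}
\dot X=\Lambda(W(t)),\qquad X(0)=0 .
\end{equation}
The right-hand side is bounded, continuous in $t$ and Lipschitz in $X$. Hence there is a unique $C^1$ solution on $[0,T]$.

\subsection{A priori estimate}
Let $\|\cdot\|_T$ be the norm of $L^2((0,T)\times\R)$, and set
\[
G=\|\rho W\|_T,\qquad N^2=E_0^2+\sup_{[0,T]}\|W\|_{\cH}^2+\|(W_x,W_{xx},K\phi_{xxx})\|_T^2+G^2 .
\]

\begin{proposition}\label{prop}
Let $U^S$ be spectrally stable. There are $\e,C_1>0$, independent of $T$ and $\ell$, such that $N\le C_1E_0$ for every strong solution on $[0,T]$ with
\begin{equation}\label{small}
\sup_{[0,T]}\|W\|_{\cH}+\e_R^{1/4}\le\e .
\end{equation}
\end{proposition}

\subsection{Global existence}
Assume (a) and take $\e_0=\e/(2C_1+2)$. As long as \eqref{small} holds, Proposition \ref{prop} improves it by a factor $2$. By continuity, it holds on the whole interval of existence. Since $\|\oU-\underline U\|_{\cH}$ is bounded on bounded time intervals, the solution is global. Finally $\int|\dot X|^2dt\le CG^2$, so \eqref{stab} holds.

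\subsection{Time-asymptotic behavior}
By \eqref{diff}, \eqref{exp} and Lemma \ref{lem:err} below, $W_t\in L^2((0,\infty)\times\R)$. Thus $\|W_x\|^2$ and its derivative $-2\langle W_{xx},W_t\rangle$ are integrable in time, and $\|W_x\|\to0$. As $W$ is bounded in $\cH$, interpolation gives $\|(W,\phi_x)\|_{L^\infty}\to0$. Lemma \ref{lem:R} and \eqref{X} now yield \eqref{limit} and $\dot X\to0$.

\subsection{Necessity of spectral stability}
Assume (b), and let $\cL W_*=\lambda W_*$ with $\lambda\in\Omega$ and $W_*\in H^\infty$. For small $\e$ take $\ell=\e^{-4}$ and $U_0=\oU(0,\cdot)+\e\re W_*$, so that $E_0\le C\e$. By \eqref{stab}, along a subsequence $W/\e$ converges weakly-$*$ to some $Z$ in $L^\infty(0,\infty;\cH)$, in the variables $(t,\xi)$. Also $\dot X/\e$ converges weakly to some $\dot y$ in $L^2(0,\infty)$, and $Z_\xi\in L^2((0,\infty)\times\R)$.

On each bounded set of $(t,\xi)$ we have $U^R=U_m$ for small $\e$, and the nonlinear terms are $\xi$-derivatives of functions that are $O(\e^2)$ in $L^2$. Hence
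\[
Z_t=\cL Z+\dot yU^S_\xi,\qquad Z(0)=\re W_* .
\]
With $y(0)=0$, the function $Z-\re(\exp(\lambda t)W_*)-yU^S_\xi$ solves the homogeneous equation with zero data and grows at most exponentially. Its Laplace transform at a large $\lambda'$ belongs to the kernel of $\lambda'-\cL$. It lies in $\cD$ by \eqref{first}, so it vanishes by Lemma \ref{lem:lin}. Thus the function itself is zero.

The same applies to the imaginary part. Therefore the $L^2$-distance from $\exp(\lambda t)\pa_\xi W_*$ to $\mathbb CU^S_{\xi\xi}$ is square integrable in time. As $\re\lambda\ge0$, this forces $W_*\in\mathbb CU^S_\xi$. Since $\lambda\ne0$, we get $W_*=0$, which proves (a).

\subsection{Notations}
In Sections \ref{sec:energy} and \ref{sec:local} we assume \eqref{small} with $\e$ small. The constants $C$ do not depend on $T,\ell,\e$, or on the parameters $\theta,L,\tau$ introduced below, unless a subscript indicates otherwise. Except inside $\cL$ and $\cF$, the coefficients $b,c,K$ are evaluated at $v$, and $\bar b,\bar c$ at $\ov$. We put
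\[
\cR=E_0N+\e N^2 .
\]
We freely use that $|W|+|\phi_x|+|\dot X|+e\le C\e$, that $|\pa_x^j\oU|\le C(\rho^2+e)$ for $j=1,2,3$, and that
\begin{equation}\label{point}
|\dot X|\le C\|\rho W\|,\qquad |W(\xi)|^2\le C(1+|\xi|)\big(\|\rho W\|^2+\|W_\xi\|^2\big).
\end{equation}

\section{Energy estimates}\label{sec:energy}
In this section we prove the following lemma. It does not use spectral stability.

\begin{lemma}\label{lem:energy}
We have $N\le C(G+E_0)$.
\end{lemma}

\subsection{Perturbation equations and error terms}
Set
\[
\Pi=p(v)-p(\ov),\quad \Sigma_0=bv_x-\bar b\,\ov_x,\quad \Sigma_1=bu_x-\bar b\,\ou_x,\quad \Sigma_2=\cC[v]-\cC[\ov].
\]
Let $h=\psi-\Sigma_0$ be the perturbation of the effective velocity (cf.\ \cite{BD,VY}). From \eqref{NSK} and \eqref{bar},
\begin{equation}\label{diff}
\begin{aligned}
\phi_t-\psi_x&=\dot Xv^S_\xi,\\
\psi_t+\Pi_x&=(\Sigma_1-\Sigma_2)_x+\dot Xu^S_\xi-Q,\\
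h_t+\Pi_x&=-(\Sigma_2)_x+\dot X(u^S-\bar bv^S_\xi)_x-Q .
\end{aligned}
\end{equation}
We measure the remainders and the dissipation by the functions
\begin{align*}
\rr&=(\rho+e)|W|+(\rho+\e)(|W_x|+K|\phi_{xx}|)+\rho|\dot X|+\widetilde Q,\\
\dd&=|W_x|+|W_{xx}|+K|\phi_{xxx}|+\rr .
\end{align*}
Since $|v_x|\le C(\rho+\e)$, expanding the differences gives the following identities modulo $O(\rr)$:
\begin{equation}\label{exp}
\begin{aligned}
&\Sigma_0\equiv b\phi_x,\quad \Sigma_1\equiv b\psi_x,\quad \Sigma_2\equiv K\phi_{xx},\quad \Pi_x\equiv-c^2\phi_x,\quad h_x\equiv\psi_x-b\phi_{xx},\\
&\phi_{xt}\equiv\psi_{xx},\quad \psi_t\equiv c^2\phi_x-K\phi_{xxx}+b\psi_{xx},\quad h_t\equiv c^2\phi_x-K\phi_{xxx},\\
&h_{xx}\equiv\psi_{xx}-b\phi_{xxx}\ \text{ if }\kappa>0,\qquad h_{xt}\equiv c^2\phi_{xx}\ \text{ if }\kappa=0 .
\end{aligned}
\end{equation}
For $L\ge1$ let $\zeta_L(\xi)$ be $0$ for $|\xi|\le L$, $1$ for $|\xi|\ge2L$, and linear in between. For a weight $\zeta$ put
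\[
\Err_\zeta(t)=\int_\R\big(\zeta\,\rr\dd+(|\zeta_x|+\e)\dd^2\big)\,dx+\|Q\|_{L^1}\|(W,\phi_x)\|_{L^\infty}.
\]

\begin{lemma}\label{lem:err}
We have $\|\dd\|_T\le CN$, and
\[
\int_0^T\Err_1dt\le C(G^{1/4}N^{7/4}+\cR),\qquad \int_0^T\Err_{\zeta_L}dt\le C(L^{-1}N^2+\cR).
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:Q} gives $\|eW\|_T+\|\widetilde Q\|_T\le C\e_R^{1/2}(N+1)\le C\e N$, since $\e_R^{1/4}\le\min\{\e,N\}$. Integration by parts gives $\|\rho W_x\|_T^2\le CGN$ and $\|\rho K\phi_{xx}\|_T^2\le C\|\rho\phi_x\|_TN$. Together with \eqref{point}, these imply
\[
\|\rr\|_T\le C(G^{1/4}N^{3/4}+\e N),\qquad \|\zeta_L\rr\|_T\le C(L^{-1}+\e)N .
\]
Finally $\|(W,\phi_x)\|_{L^\infty}\le CN^{1/2}\|\dd\|^{1/2}$. By H\"older's inequality, the last term of $\Err_\zeta$ contributes at most $C\|e\|_{L^{4/3}}N\le CE_0N$.
\end{proof}

\subsection{High-order estimate}
\begin{lemma}\label{lem:high}
Let $\zeta=1$ or $\zeta=\zeta_L$, and $\mathcal E_\zeta=\int\zeta\big(\frac12\psi_x^2+\frac12h_x^2+c^2\phi_x^2+K\phi_{xx}^2\big)dx$. Then
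\[
\frac{d}{dt}\mathcal E_\zeta+\int_\R\zeta b\big(\psi_{xx}^2+c^2\phi_{xx}^2+K\phi_{xxx}^2\big)dx\le C\Err_\zeta .
\]
In particular,
\begin{equation}\label{far}
\int_0^T\!\!\int_\R\zeta_L\phi_{xx}^2\,dxdt\le C(L^{-1}N^2+\cR).
\end{equation}
\end{lemma}
\begin{proof}
Write $\simeq$ for equality up to $O(\Err_\zeta)$, and note that $|\zeta_t|\le C|\zeta_x|$. Let $I=\int\zeta(K\phi_{xxx}-c^2\phi_x)\psi_{xx}$. By \eqref{exp},
\[
\frac12\frac d{dt}\int\zeta\psi_x^2\simeq-\int\zeta\psi_{xx}\psi_t\simeq I-\int\zeta b\psi_{xx}^2 .
\]
For $h$ we start from $-\int\zeta h_{xx}h_t$ if $\kappa>0$, and from $\int\zeta h_xh_{xt}$ if $\kappa\equiv0$. In both cases \eqref{exp} and one integration by parts give
\[
\frac12\frac d{dt}\int\zeta h_x^2\simeq I-\int\zeta b(c^2\phi_{xx}^2+K\phi_{xxx}^2).
\]
Finally,
\[
I\simeq\int\zeta(K\phi_{xxx}-c^2\phi_x)\phi_{xt}\simeq-\frac12\frac d{dt}\int\zeta(K\phi_{xx}^2+c^2\phi_x^2).
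\]
Here the time derivatives of the coefficients are handled by $v_t=\psi_x+\ou_x$ and the bound $\int|\psi_x|\phi_{xx}^2\le C\|\psi_x\|_{H^1}\|\phi_{xx}\|^2\le C\e\|\dd\|^2$. Adding the first two relations and using the third proves the inequality. Lemma \ref{lem:err} then gives \eqref{far}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}
Let $\omega=(\psi+h)/2$ and $\beta=b/2$. Intermediate effective velocities of this kind are used in \cite{GL,EKK}. This choice puts the same diffusion in both equations. Indeed, by \eqref{diff} and \eqref{exp},
\begin{equation}\label{half}
\phi_t-\omega_x=(\beta\phi_x+J_1)_x+f_1,\qquad \omega_t+\Pi_x=(\beta\omega_x+J_2)_x+f_2,
\end{equation}
with $|J_i|\le C(|\phi_{xx}|+\rr)$ and $|f_i|\le C(\rho^2|\dot X|+|Q|)$.

The relative internal energy $\mathcal P=\int_{\ov}^v(p(\ov)-p(s))\,ds$ is comparable to $\phi^2$. Since $p$ is convex and $v_t^R\ge0$,
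\[
\mathcal P_t=-\Pi\phi_t-(\Pi-p'(\ov)\phi)\ov_t\le-\Pi\phi_t+C\rho^2\phi^2 .
\]
We multiply the equations \eqref{half} by $-\Pi$ and $\omega$, and use $|\omega|\le C(|W|+|\phi_x|)$. This gives
\[
\frac d{dt}\int\Big(\mathcal P+\frac{\omega^2}2\Big)dx+\frac12\int\beta(c^2\phi_x^2+\omega_x^2)\,dx\le C\|\phi_{xx}\|^2+C\Err_1 .
\]
Add a large multiple of Lemma \ref{lem:high} with $\zeta=1$. The resulting energy is comparable to $\|W\|^2_{\cH}$, and $\psi_x=\omega_x+O(|\phi_{xx}|+\rr)$. Hence $N^2\le C(G^{1/4}N^{7/4}+E_0N+\e N^2)$, and the lemma follows for small $\e$. \qed

\section{Estimate on the perturbation near the shock}\label{sec:local}
It remains to estimate $G$. Both characteristic families enter the shock from the right, and only the second one enters from the left. We measure the incoming waves by the seminorm $|\cdot|_L$, where
\[
|W|_L^2=\frac1L\int_{-2L}^{-L}|\psi-c_m\phi|^2d\xi+\frac1L\int_L^{2L}|W|^2d\xi .
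\]

\subsection{Incoming waves}
\begin{lemma}\label{lem:in}
For all sufficiently large $L$, we have $\int_0^T|W|_L^2\,dt\le CL^{-1}N^2+C_L\cR$.
\end{lemma}
\begin{proof}
Let $z_\pm=\omega\mp\int_{\ov}^vc(s)\,ds$. We treat three cases together: $z=z_+$ with $\zeta=\zeta_L\mathbf 1_{\xi<0}$, and $z=z_\pm$ with $\zeta=\zeta_L\mathbf 1_{\xi>0}$. In each case
\begin{equation}\label{noR}
\ov_t\mp\bar c\,\ov_x=O(\rho^2)\quad\text{on the support of }\zeta,
\end{equation}
because $v_t^R=c(v^R)v^R_x$, and $v^R$ is constant for $\xi>0$. By \eqref{half},
\[
z_t\pm cz_x=(\beta\omega_x+J_2)_x+f_2\mp c\big[(\beta\phi_x+J_1)_x+f_1\big]\mp(c-\bar c)(\ov_t\mp\bar c\,\ov_x).
\]
Since $z_x=\omega_x\mp c\phi_x+O(\rr)$, on the support of $\zeta$ this takes the form
\[
z_t\pm cz_x=(\beta z_x+J)_x+f,
\]
where $|J|\le C(|\phi_{xx}|+\rr)$ and $|f|\le C\big(\rho^2|\dot X|+\rho^2|\phi|+|Q|+|v_x|\dd\big)$. We also have
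\begin{equation}\label{zb}
|z|+|\Sigma_0|\le C\e,\qquad |z_x|+|\Sigma_0|\le C\dd,\qquad |z|(\rho+|v_x|+v^R_x)\le C\rr .
\end{equation}
Let $m=\zeta/v^R$ and $q=c(v)^{-1/2}$, so that $(cq)'=-cq'$. Then $\frac12\frac d{dt}\int mqz^2=\sum_{i=1}^4T_i$, where
\begin{align*}
T_1&=\frac12\int qz^2(m_t\pm cm_x),& T_2&=\frac12\int mq'z^2(v_t\mp cv_x),\\
T_3&=-\int(mqz)_x(\beta z_x+J),& T_4&=\int mqzf .
\end{align*}
Put $P=\int(|\zeta_x|+\zeta v_x^R)z^2dx$.

\smallskip\noindent$\bullet$ (Estimate of $T_1$): We have
\[
m_t\pm cm_x=(\pm c-\sigma-\dot X)\frac{\zeta_x}{v^R}-\zeta\,\frac{(c(v^R)\pm c)v_x^R}{(v^R)^2}.
\]
For $\xi\le-L$ we have $\zeta_x\le0$ and $c\ge c_m-C(\e+\rho(L))$. For $\xi\ge L$ we have $\zeta_x\ge0$, $v_x^R=0$ and $c\le c_++C(\e+\rho(L))$. Since $c_+<\sigma<c_m$, it follows that $T_1\le-c_0P$, with $c_0>0$ independent of large $L$.

\smallskip\noindent$\bullet$ (Estimate of $T_2$): By \eqref{noR}, $v_t\mp cv_x=(z+\frac12\Sigma_0)_x+O(\rho^2)$. Integrating by parts,
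\[
2T_2=-\int(mq')_x\Big(\frac{z^3}3+\frac{z^2\Sigma_0}2\Big)-\int mq'zz_x\Sigma_0+O(\Err_{\zeta_L}).
\]
Now $|(mq')_x|\le C|\zeta_x|+C\zeta(v_x^R+\rho^2+|\phi_x|)$, and
\[
\int|\phi_x||z|^3\le C\|\phi_x\|\,\|z\|^2\|z_x\|\le C\e\|\dd\|^2 .
\]
With \eqref{zb}, this gives $|T_2|\le C\e P+C\Err_{\zeta_L}$.

\smallskip\noindent$\bullet$ (Estimates of $T_3$ and $T_4$): By Young's inequality, $-mqz_x(\beta z_x+J)\le C\zeta J^2$. Also $|(mq)_xz|\le C(|\zeta_x||z|+\zeta\rr)$ by \eqref{zb}. Hence
\[
T_3+T_4\le\frac{c_0}4P+C\int\zeta\phi_{xx}^2+C\Err_{\zeta_L}.
\]

We integrate in time and use Lemma \ref{lem:err} and \eqref{far} to obtain $\int_0^TP\,dt\le C(L^{-1}N^2+\cR)$. On $[-2L,-L]$ we have $z_+=\psi-c_m\phi+O(\dd+L\e|\phi|)$, because $|v^R-v_m|\le CL\e_R$ there. On $[L,2L]$ we have $z_\pm=\psi\mp c_+\phi+O(\dd+\e|\phi|)$. Since $|\zeta_x|=1/L$ on these intervals, \eqref{point} completes the proof.
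\end{proof}

\subsection{A stationary estimate}
\begin{lemma}\label{lem:stat}
For every $\theta>0$ there are $L_\theta,C_\theta$ such that, for all $L\ge L_\theta$ and $Z\in\cD$,
\[
\|\rho Z\|\le\theta\|Z_\xi\|_{H^1}+C_\theta\big(|Z|_L+\|\cL_1Z\|_{L^1(-2L,2L)}\big).
\]
\end{lemma}
\begin{proof}
Otherwise there are $L_j\to\infty$ and $Z_j$ with $\|\rho Z_j\|=1$ and $\|\pa_\xi Z_j\|_{H^1}\le1/\theta$, for which the two terms in parentheses tend to zero. As in \eqref{point}, $|Z_j|^2\le C_\theta(1+|\xi|)$. The function $\cF Z_j+\Lambda(Z_j)U^S$ has derivative $\cL_1Z_j$, so its oscillation on $[-2L_j,2L_j]$ tends to zero.

We compare its averages over $[L_j,2L_j]$ and $[-2L_j,-L_j]$. The terms of $\cF Z_j$ that contain a derivative of $Z_j$ have average $O(L_j^{-1/2})$, and the coefficients converge exponentially. Since $|Z_j|_{L_j}\to0$, the average of $\cF Z_j$ is $o(1)$ on the right. On the left it is $(\sigma+c_m)\alpha_j(1,c_m)+o(1)$, where $\alpha_j$ is the average of the first component of $Z_j$. Therefore
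\[
(\sigma+c_m)\alpha_j\,(1,c_m)=\Lambda(Z_j)\,\delta_S\,(1,-\sigma)+o(1).
\]
The vectors $(1,c_m)$ and $(1,-\sigma)$ are independent; this is Majda's stability condition \cite{Maj} for the inviscid shock. Hence $\alpha_j\to0$ and $\Lambda(Z_j)\to0$, and so $\cF Z_j\to0$ locally uniformly.

A subsequence of $Z_j$ converges locally uniformly to some $Z$ with $\|\rho Z\|=1$, $Z_\xi\in H^1$, $\Lambda(Z)=0$ and $\cF Z=0$. By Lemma \ref{lem:S}, $Z$ is a multiple of $U^S_\xi$. Since $\Lambda(U^S_\xi)=-1$, we get $Z=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
We work in the variables $(t,\xi)$.

\smallskip\noindent$\bullet$ (Step 1: Cutting off the rarefaction): Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$. Put
\[
\chi=\chi_0\big(\xi/(\e^{-2}+c_mt)\big),\qquad Z=\chi W .
\]
We take $\e^{-2}\ge4L$, so that $Z=W$ on $[-2L,2L]$. On the support of $\chi$, Lemma \ref{lem:R} gives $|v^R-v_m|\le C\e_R\e^{-2}\le C\e^2$. There, Taylor expansion of \eqref{diff} gives
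\[
W_t=\cL_1W+\dot XW_\xi+\big(0,\ O(\e\dd+e|W|+|Q|)\big).
\]
The derivatives of $\chi$ are bounded by $C(\e^{-2}+c_mt)^{-1}$, whose $L^2(0,\infty)$-norm is $C\e$. Moreover, \eqref{point} bounds both $\|\rho(W-Z)\|_T$ and $\|\Lambda(W-Z)\|_{L^2(0,T)}$ by $C\e N$, and $\|(1-\chi)U^S_\xi\|_{\cY}\le C\e$. Consequently,
\begin{equation}\label{Z}
Z_t=\cL_1Z+F,\qquad \|F\|_{L^2(0,T;\cY)}\le C\e N,\qquad \|Z_\xi\|_{L^2(0,T;H^1)}\le CN .
\end{equation}
Extend $Z$ and $F$ by zero outside $[0,T]$. For $0<\tau\le1$ and $n$ as in Lemma \ref{lem:res}, let $j_\tau$ be the function on $[0,\infty)$ with Laplace transform $1-(\lambda/(\lambda+\tau))^n$. Then $j_\tau(t)=\tau j_1(\tau t)$, where $j_1$ is a polynomial times $\exp(-t)$. Using convolution in time, we split
\[
Z=Z^\flat+Z^\sharp,\qquad Z^\flat=j_\tau*Z .
\]

\smallskip\noindent$\bullet$ (Step 2: Estimate of $Z^\sharp$): Taking Laplace transforms in \eqref{Z},
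\[
\widehat{Z^\sharp}(\lambda)=B(\lambda)\big(Z(0)+\widehat F(\lambda)-\exp(-\lambda T)Z(T)\big),\qquad B(\lambda)=\Big(\frac\lambda{\lambda+\tau}\Big)^n(\lambda-\cL_1)^{-1}.
\]
By Lemma \ref{lem:res}, $B$ is analytic and bounded from $\cY$ to $L^2$ on $\re\lambda>0$. For $Y\in\cH$, the function $B(\cdot)Y$ belongs to the $L^2$-valued Hardy space of this half-plane, with norm at most $C_\tau\|Y\|_{\cH}$. By the Paley--Wiener theorem, the term containing $Z(T)$ is the transform of a function supported in $[T,\infty)$. It does not contribute on $[0,T]$, and Plancherel's theorem gives
\begin{equation}\label{sharp}
\|Z^\sharp\|_T\le C_\tau(E_0+\e N).
\end{equation}

\smallskip\noindent$\bullet$ (Step 3: Estimate of $Z^\flat$): For $0<t<T$,
\[
\cL_1Z^\flat=j_\tau(0)Z+j_\tau'*Z-j_\tau(t)Z(0)-j_\tau*F .
\]
We have $|j_\tau(0)|+\|j_\tau'\|_{L^1(0,\infty)}\le C\tau$ and $\|j_\tau\|_{L^1\cap L^2}\le C$. By \eqref{point} and \eqref{Z},
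\[
\|\cL_1Z^\flat\|_{L^2(0,T;L^1(-2L,2L))}\le C_L(\tau N+E_0+\e N).
\]
Apply Lemma \ref{lem:stat} to $Z^\flat(t)$. Young's convolution inequality, Lemma \ref{lem:in} and \eqref{Z} give
\begin{equation}\label{flat}
\|\rho Z^\flat\|_T\le\big(C\theta+C_\theta L^{-1/2}+C_{\theta,L}\tau\big)N+C_{\theta,L}\cR^{1/2}.
\end{equation}

\smallskip\noindent$\bullet$ (Step 4: Conclusion): Lemma \ref{lem:energy}, \eqref{sharp} and \eqref{flat} yield
\[
N\le\big(C\theta+C_\theta L^{-1/2}+C_{\theta,L}\tau+C_{\theta,L,\tau}\e^{1/2}\big)N+C_{\theta,L,\tau}(E_0N)^{1/2}.
\]
Choose $\theta$, $L$, $\tau$ and $\e$, in this order, so that each of the four terms in parentheses is at most $1/8$. Then $N\le C_1E_0$. This proves Proposition \ref{prop}, and with it Theorem \ref{thm:main}. \qed

\section{Spectral stability and instability}\label{sec:spec}
In this section $V=v^S$, and all coefficients are evaluated at $V$. Let $\cL W=\lambda W$ with $\lambda\in\Omega$ and $W\in H^\infty$. Then $(\Phi,\Psi)=\lambda^{-1}\cF W\in H^\infty$ is an anti-derivative of $W$, and
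\begin{equation}\label{int}
\lambda\Phi=\sigma\phi+\psi,\qquad \lambda(\Psi-\sigma\Phi-b\phi)=-\cM\phi,\qquad \cM\phi:=(\sigma^2-A)\phi+\sigma(b\phi)_\xi .
\end{equation}
To prove that $W=0$, it suffices to show that $\phi=0$.

\subsection{Proof of Theorem \ref{thm:stable} (ii) and (iii)}
As in the treatment of the NS system in \cite{VY,HH}, let $H=\Psi-b\phi$. Then \eqref{int} becomes
\begin{equation}\label{PhiH}
\lambda\Phi-\sigma\Phi_\xi=H_\xi+(b\Phi_\xi)_\xi,\qquad \lambda H-\sigma H_\xi=A\Phi_\xi .
\end{equation}

\noindent$\bullet$ (Case (ii)): The operator $A=c^2-K\pa_\xi^2$ is positive and invertible. Pair the equations \eqref{PhiH} with $\Phi$ and with $Z=A^{-1}H$. The cross terms cancel, and we obtain
\[
\re\lambda\,\big(\|\Phi\|^2+\langle AZ,Z\rangle\big)+\int b|\phi|^2+\frac\sigma2\int p''V_\xi|Z|^2=0 .
\]
Thus $\phi=0$. This includes $\kappa\equiv0$, for which every profile is monotone.

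\smallskip\noindent$\bullet$ (Case (iii)): Here constants depend only on $\gamma,\mu,\kappa_0,I$. While $V$ increases in $(v_m,v_+)$, regard $\theta=\sigma bV_\xi/g(V)$ as a function of $V$. With $m=K/(\sigma b)^2$, equation \eqref{profile} reads
\[
mg\,\theta\theta'=1-\theta-\big(mg'+\tfrac12m'g\big)\theta^2 .
\]
We have $|g'|\le C\delta_S$ and $0\le g\le C\delta_S^2$. So the coefficient of $\theta^2$ is bounded by $\eta_1=Ck\delta_S$, and we may assume $\eta_1\le1/8$. At $V=v_m$, $\theta$ is the positive zero of the right-hand side, which lies in $[1-\eta_1,1]$. The right-hand side is positive at $\theta=1-4\eta_1$ and negative at $\theta=1+4\eta_1$. Hence $|\theta-1|\le4\eta_1$, and $V$ stays in $(v_m,v_+)$ for all $\xi$. Since $\cC[V]=(1-\theta)g$, it follows that
\[
V_\xi>0,\qquad \nu_S\le C\delta_S^2,\qquad |a|\le Ck\delta_SV_\xi .
\]
Lemma \ref{lem:lin} now gives $\|W_\xi\|\le C\delta_S\|\phi\|$. Next, $\|\psi\|^2=\langle\lambda\Phi-\sigma\phi,\psi\rangle$ and
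\[
|\langle\lambda\Phi,\psi\rangle|=|\langle\phi,\lambda\Psi\rangle|=|\langle\phi,(\cF W)_2\rangle|\le C\|\phi\|\|W\|.
\]
Thus $\|\psi\|+\|H_\xi\|\le C\|\phi\|$. Pairing \eqref{PhiH} with $\Phi$ and $Z=H/c^2$, we find
\[
\int b|\phi|^2+\frac\sigma2\int p''V_\xi|Z|^2\le\re\int(K\phi_\xi\overline Z_\xi+a\phi\overline Z)\le Ck\delta_S\|\phi\|\big(\|\phi\|+\|V_\xi^{1/2}Z\|\big).
\]
If $k\delta_S$ is small, then $\phi=0$. \qed

\subsection{Proof of Theorem \ref{thm:stable} (i)}
The case $k=0$ is covered by (ii). For any $k>0$, the relation $\kappa=k\mu^2v^3$ means $K=kb^2$, so that $\cC[v]=kb(bv_x)_x$. Introduce the variable $s$ by $ds=d\xi/b$, and write a dot for $d/ds$. Then
\begin{equation}\label{s}
k\ddot V+\sigma\dot V=g(V),\qquad A\phi=-kb(b\phi)_{\xi\xi}+\Big(c^2-k\frac{b'}b\ddot V\Big)\phi .
\end{equation}
In particular, $V(s)$ does not depend on $\mu$. Now let $k\le1/4$.

\smallskip\noindent$\bullet$ (Step 1: Weights): Put $\varrho=\ddot V/\dot V$, $\theta=\sigma+k\varrho$ and $P(y)=y^2-\sigma y+k\sigma^2$. Differentiating \eqref{s}, we get
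\begin{equation}\label{ric}
k\dot\theta=kc^2-P(\theta),\qquad \theta(-\infty)=:\theta_m>\sigma,
\end{equation}
as long as $\dot V>0$. Since $P(\sigma/2)\le0$, we have $\theta>\sigma/2$ throughout. So $\varrho$ is bounded below, and $\dot V$ never vanishes. Next,
\[
k\ddot\theta+(2\theta-\sigma)\dot\theta=-kp''\dot V<0,\qquad \dot\theta(-\infty)=0,
\]
which implies $\dot\theta\le0$. Define $\vartheta$ by
\[
\frac1{\vartheta(s)}=\frac1k\int_{-\infty}^s\exp\Big(-\frac1k\int_{s'}^s\theta\Big)ds' .
\]
Then $\theta\le\vartheta\le\theta_m$ and $k\dot\vartheta=\vartheta(\theta-\vartheta)\le0$. From now on $P$ stands for $P(\vartheta)$. By \eqref{ric}, the function
\[
M:=P+k\dot\vartheta=k(\sigma^2+\vartheta\varrho)
\]
satisfies $k\dot M=\vartheta(kc^2-M)$ and $M(-\infty)=kc_m^2$. Hence $P\ge M\ge kc_+^2>0$. Therefore the weight $m=k/P$ is bounded and positive, and
\begin{equation}\label{mdot}
q:=-m\dot\vartheta\in[0,1],\qquad \dot m=q(2\vartheta-\sigma)/P\ge0 .
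\end{equation}

\smallskip\noindent$\bullet$ (Step 2: Change of unknowns): Set
\[
f=\dot\Phi=b\phi,\qquad Y=\frac{\vartheta(\dot f-\varrho f)}{\lambda b},\qquad Z=\sigma\Phi-Y .
\]
These functions belong to $H^\infty$. By \eqref{s} and \eqref{ric},
\[
\cM\phi=\Big(k\frac d{ds}+\theta\Big)\frac{\dot f-\varrho f}b=\lambda\Big(Y+\frac k\vartheta\dot Y\Big).
\]
So \eqref{int} gives $\Psi=Z+J$ with $J=(1-k\sigma/\vartheta)f+k\dot Z/\vartheta$. The first equation of \eqref{int} and the definition of $Y$ now become
\begin{equation}\label{sys}
\begin{aligned}
\lambda b\,\Phi&=\frac d{ds}(\sigma\Phi+Z+J),\\
\lambda b\,Z&=\sigma\dot Z+\Big(\frac Pk+2\dot\vartheta\Big)f+\frac d{ds}\Big(\frac{k\sigma\dot Z-Pf}\vartheta\Big).
\end{aligned}
\end{equation}
The viscosity appears only on the left-hand sides.

\smallskip\noindent$\bullet$ (Step 3: Energy identity): Multiply \eqref{sys} by $\overline\Phi$ and $m\overline Z$, and integrate by parts. The terms with $f\dot{\overline Z}$ cancel in the real part. The coefficient of $\re(f\overline Z)$ is $2m\dot\vartheta+P\dot m/\vartheta=-\sigma q/\vartheta$. We obtain
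\[
\re\lambda\int b\big(|\Phi|^2+m|Z|^2\big)ds+\int\frac{\mathcal Q}{\vartheta}\,ds=0,
\]
where
\[
\mathcal Q=(\vartheta-k\sigma)|f|^2+\sigma q\re(f\overline Z)+\frac{\sigma\vartheta}2\dot m|Z|^2+k\sigma\big(m|\dot Z|^2+\dot m\re(\dot Z\overline Z)\big).
\]
By \eqref{mdot}, the last term is at least $-\frac\sigma4P\dot m^2|Z|^2\ge-\frac\sigma4(2\vartheta-\sigma)\dot m|Z|^2$. Hence
\begin{align*}
\mathcal Q&\ge(\vartheta-k\sigma)|f|^2+\sigma q\re(f\overline Z)+\frac{\sigma^2q(2\vartheta-\sigma)}{4P}|Z|^2\\
&\ge\Big(\vartheta-k\sigma-\frac P{2\vartheta-\sigma}\Big)|f|^2=\frac{\vartheta(\vartheta-2k\sigma)}{2\vartheta-\sigma}|f|^2\ge\frac\vartheta2|f|^2,
\end{align*}
where the last step uses $k\le1/4$. Thus $f=0$, and so $\phi=0$. \qed

\subsection{Proof of Theorem \ref{thm:unstable}}
Here $b=V^{-n}$ with $n=\alpha+1$. By \eqref{s}, $V(s)$ is independent of $n$, and the hypothesis says that $v_+$ is a focus. So $V$ has a first critical point, which we place at $s=0$. Let $v_*=V(0)$. As $(v_*,0)$ is not a rest point, $k\ddot V(0)=g(v_*)<0$, and hence $v_*>v_+$. The decreasing quantity in the proof of Lemma \ref{lem:S} prevents $V$ from returning to $v_*$. Thus $v_*$ is a strict nondegenerate global maximum. Put $\beta_0=-\ddot V(0)/v_*>0$.

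\smallskip\noindent$\bullet$ (Step 1: Rescaling): It suffices to find $\lambda>0$ and a nonzero weak solution $\Phi\in H^2$ of
\begin{equation}\label{pencil}
\lambda^2\Phi-2\sigma\lambda\Phi_\xi-\lambda(b\Phi_\xi)_\xi+(\cM\Phi_\xi)_\xi=0 .
\end{equation}
Indeed, such a $\Phi$ belongs to $H^\infty$, and $(\Phi_\xi,\lambda\Phi-\sigma\Phi_\xi)$ is an eigenfunction. Set
\[
r=\sqrt n\,s,\qquad \lambda=nv_*^n\nu,\qquad B=(v_*/V)^n\ge1,\qquad q_n=\frac{k\ddot V}V+\frac{c^2-\sigma^2}n .
\]
For real $\Phi,\tilde\Phi\in H^2$ write $f=\Phi_r$ and $\tilde f=\tilde\Phi_r$. By \eqref{s}, the weak form of \eqref{pencil} is $\cB_\nu(\Phi,\cdot)=0$, where
\[
\cB_\nu(\Phi,\tilde\Phi)=\int\Big(\nu^2B\Phi\tilde\Phi+\nu f\tilde f+\frac{kf_r\tilde f_r+q_nf\tilde f}B\Big)dr-\frac\sigma{\sqrt n}\int\Big(2\nu f\tilde\Phi+\frac{f_r\tilde f}B\Big)dr .
\]
We give $H^2$ the norm $\|\Phi\|_n^2=\int(B\Phi^2+f^2+f_r^2/B)\,dr$. The functions $q_n$ are uniformly bounded. So for bounded $\nu$ the first integral is a uniformly bounded symmetric form, and the second term is a form of norm $O(n^{-1/2})$. As $n\to\infty$, locally uniformly in $r$,
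\[
1/B\to w:=\exp(-\beta_0r^2/2),\qquad q_n\to-k\beta_0 .
\]

\smallskip\noindent$\bullet$ (Step 2: One negative direction): Cutting off the function $r$ far from the origin, we find $\Phi_0\in C_c^\infty$ whose derivative satisfies $f(0)=1$ and $\int(f_r^2-\beta_0f^2)w\,dr<0$. Hence there are $\nu_1,c_1>0$ with $\cB_{\nu_1}(\Phi_0,\Phi_0)\le-c_1$ for all large $n$. Fix $\nu_2>\nu_1+\sup_n\|q_n\|_{L^\infty}$. Then $\cB_{\nu_2}$ is coercive on $H^2$ for large $n$.

We claim that $\cB_\nu$ is coercive on the hyperplane $H_0=\{f(0)=0\}$, uniformly in $\nu\in[\nu_1,\nu_2]$ and large $n$. Since the maximum of $V$ is strict and nondegenerate, there is $r_0$ such that $|q_n|/B\le\nu_1/2$ on $|r|\ge r_0$ for large $n$. If $f(0)=0$, then
\[
\int_{-r_0}^{r_0}(f_r^2-\beta_0f^2)w\,dr=\int_{-r_0}^{r_0}\Big(f_r-\frac fr\Big)^2w\,dr+\Big[\frac{f^2w}r\Big]_{-r_0}^{r_0}\ge0 .
\]
So for fixed $0<\theta<1/2$ and large $n$,
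\[
\int_{-r_0}^{r_0}\frac{kf_r^2+q_nf^2}B\,dr\ge\int_{-r_0}^{r_0}\Big(\frac{\theta kf_r^2}B-3\theta k\beta_0f^2\Big)dr .
\]
Choosing $\theta$ with $3\theta k\beta_0\le\nu_1/2$ proves the claim.

\smallskip\noindent$\bullet$ (Step 3: Change of sign): By the Lax--Milgram theorem, there is a unique $\Phi_\nu\in\Phi_0+H_0$ such that $\cB_\nu(\Phi_\nu,\cdot)$ vanishes on $H_0$. It is nonzero and continuous in $\nu$, and $\|\Phi_\nu\|_n$ is bounded uniformly in $n$. Let
\[
d(\nu)=\cB_\nu(\Phi_\nu,\Phi_0)=\cB_\nu(\Phi_\nu,\Phi_\nu).
\]
Then $d(\nu_2)>0$. With $\Theta=\Phi_\nu-\Phi_0$ we have $\cB_\nu(\Phi_\nu,\Theta)=0$, and so $\cB_\nu(\Theta,\Phi_\nu)=O(n^{-1/2})$. Therefore
\[
d(\nu)=\cB_\nu(\Phi_0,\Phi_0)+\cB_\nu(\Theta,\Phi_\nu)-\cB_\nu(\Theta,\Theta)\le\cB_\nu(\Phi_0,\Phi_0)+Cn^{-1/2}.
\]
Thus $d(\nu_1)<0$ for large $n$. At a zero $\nu\in(\nu_1,\nu_2)$ of $d$, the function $\Phi_\nu$ solves \eqref{pencil}. \qed

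\appendix
\section{Proofs of Lemmas \ref{lem:lin} and \ref{lem:res}}

\subsection{Proof of Lemma \ref{lem:lin}}
Let $D=\lambda-\sigma\pa_\xi$, $A_0=A-a$ and $h=\psi-(b\phi)_\xi$. Then
\begin{align*}
D\phi&=\psi_\xi+F_1,& D\psi&=(A\phi+b\psi_\xi-\sigma b_\xi\phi)_\xi+F_2,\\
D\phi&=h_\xi+(b\phi)_{\xi\xi}+F_1,& Dh&=(A\phi)_\xi+F_2-(bF_1)_\xi .
\end{align*}
Pair the two equations for $\phi$ with $A_0\phi$, and the other two with $\psi$ and $h$. Add the real parts and drop the nonnegative terms containing $\re\lambda$. This gives
\begin{align*}
\int b|\psi_\xi|^2&-\re\langle(b\phi)_{\xi\xi},A_0\phi\rangle\le-\sigma\int\big(K_\xi|\phi_\xi|^2+(c^2)_\xi|\phi|^2\big)\\
&+\re\big(\sigma\langle b_\xi\phi,\psi_\xi\rangle-\langle a\phi,\psi_\xi+h_\xi\rangle\big)+C\|F\|_{\cY}\|W\|_{H^1}.
\end{align*}
The second term on the left equals $\int b(c^2|\phi_\xi|^2+K|\phi_{\xi\xi}|^2)$, up to terms in which a coefficient is differentiated. Let $\Delta^2$ be the left-hand side of \eqref{lin}. Since $|K_\xi|+|a|\le C\nu_SK$, we get
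\[
\Delta^2\le C\nu_S\big(\|\phi\|+\|\sqrt K\phi_\xi\|\big)(\|\phi\|+\Delta)+C\|F\|_{\cY}(\|W\|+\Delta).
\]
Now $\|\sqrt K\phi_\xi\|^2\le C\|\phi\|\Delta$ by integration by parts, and Young's inequality gives \eqref{lin}. The capillarity entered only through upper bounds for $K$, $|K'|/K$ and $|K''|/K$, which proves the uniformity. Finally, pairing $\lambda W=\cL W+F$ with $W$ gives
\[
|\lambda|\|W\|^2\le C(\|W\|^2+\Delta^2+\|F\|^2)\le C(\|W\|^2+\|F\|_{\cY}^2),
\]
and the last assertion follows. \qed

\subsection{Proof of Lemma \ref{lem:res}}
It is enough to prove the lemma for $R(\lambda)=(\lambda-\cL)^{-1}$, because
\[
(\lambda-\cL_1)^{-1}F=R(\lambda)F+(\lambda+1)^{-1}\Lambda(R(\lambda)F)\,U^S_\xi .
\]

\smallskip\noindent$\bullet$ (Step 1: Invertibility): With $(y_1,y_2)=\cF W$, the equation $(\lambda-\cL)W=F$ is equivalent to $\psi=y_1-\sigma\phi$ and
\begin{equation}\label{first}
\pa_\xi y_1=\lambda\phi-F_1,\qquad \pa_\xi y_2=\lambda(y_1-\sigma\phi)-F_2,\qquad \cM\phi-\lambda b\phi=\sigma y_1-y_2-bF_1,
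\end{equation}
with $\cM$ as in \eqref{int}. This is a system $Y_\xi=\mathbb A(\xi,\lambda)Y+\widetilde F$ for $Y=(y_1,y_2,\phi,\phi_\xi)$, where the last component is omitted if $\kappa\equiv0$. We have $|\widetilde F|\le C|F|$. The matrix $\mathbb A$ is affine in $\lambda$ and converges exponentially to $\mathbb A_\pm(\lambda)$ as $\xi\to\pm\infty$. The eigenvalues $\nu$ of $\mathbb A_\pm$ solve
\begin{equation}\label{disp}
(\lambda-\sigma\nu)^2-b\nu^2(\lambda-\sigma\nu)-c^2\nu^2+K\nu^4=0,
\end{equation}
with the coefficients taken at $v_+$ or $v_m$.

If $\nu\in i\R$, then \eqref{disp} forces $\re\lambda<0$ or $\lambda=0$. Hence $\mathbb A_\pm(\lambda)$ are hyperbolic for $\lambda\in\Omega$. This holds for all positive values of the coefficients, so by homotopy their stable subspaces have the same dimension. Under these conditions $\pa_\xi-\mathbb A:H^1\to L^2$ is Fredholm of index zero \cite{Pal}. Its kernel is trivial by spectral stability, so it is invertible. If $F\in\cY$, then \eqref{first} shows that $W\in\cD$. Thus $R(\lambda)$ exists on $\Omega$ and is bounded on compact subsets.

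\smallskip\noindent$\bullet$ (Step 2: Large $\lambda$): Lemma \ref{lem:lin} gives $\|R(\lambda)F\|\le C|\lambda|^{-1/2}\|F\|_{\cY}$. The identity $RF=\lambda^{-1}(F+R\cL F)$ then gives $\|R(\lambda)F\|\le C|\lambda|^{-1}\|F\|_{H^3\times H^2}$. Interpolation yields $\|R(\lambda)F\|\le C|\lambda|^{-3/4}\|F\|_{\cH}$.

\smallskip\noindent$\bullet$ (Step 3: Small $\lambda$): Near $\lambda=0$, the roots of \eqref{disp} stay away from $i\R$, except for two analytic roots
\[
\nu=\frac\lambda{\sigma\pm c}-\frac{b\lambda^2}{2(\sigma\pm c)^3}+O(\lambda^3).
\]
For small $\lambda\in\Omega$ these satisfy $(\sigma\pm c)\re\nu\ge|\lambda|^2/C$. So the stable and unstable projections of $\mathbb A_\pm$ extend meromorphically to a disc around $0$. The corresponding parts of $\exp(\xi\mathbb A_\pm)$ are bounded, in their directions of decay, by a power of $|\lambda|^{-1}$ times $\exp(-|\lambda|^2|\xi|/C)$.

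We use the conjugation lemma \cite{MeZ,Z}. It provides matrices $P_\pm(\xi,\lambda)$ on $\pm\xi\ge0$, analytic in $\lambda$ near $0$ and bounded together with their inverses, such that the substitution $Y=P_\pm Y_\pm$ replaces $\mathbb A$ by $\mathbb A_\pm$. On each half-line, $Y$ is therefore the sum of a particular solution and a decaying homogeneous solution. Variation of constants bounds the former in $L^2\cap L^\infty$ by a power of $|\lambda|^{-1}$ times $\|F\|$.

The homogeneous parts are determined by continuity at $\xi=0$. In meromorphic bases of the two decaying subspaces, this is a square linear system with meromorphic coefficients. It is invertible for small $\lambda\in\Omega$ by spectral stability, so its inverse has at most a pole at $0$. Hence $\|R(\lambda)F\|\le C|\lambda|^{-n}\|F\|$ for some $n$ and all small $\lambda\in\Omega$. \qed

\end{document}
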